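\documentclass[12pt]{article}

\usepackage{amsmath, cite}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\po}[1]{\langle #1\rangle_\lambda}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\begin{center}
{\large\bf Selberg-type $q$-supercongruences modulo the fourth\\ and higher powers of a cyclotomic polynomial}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\bf Abstract.}
We prove $q$-supercongruences for the very-well-poised series of Selberg type on the root system $C_r$, in every rank $r$ and with a free Macdonald parameter $t$. The first holds modulo $\Phi_n(q)^4$, and its rank one case contains Wei's two-parameter $q$-analogue of Long's supercongruences to that modulus. When $t$ is a small power of the base, the modulus rises to $\Phi_n(q)^{r+3}$. A companion result holds modulo $\Phi_n(q)^5$. Unlike in rank one, the individual terms can have poles at $\Phi_n(q)$. We use Koornwinder's difference operator to prove that these poles cancel.

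\section{Introduction}
Write $(x)_k=x(x+1)\cdots(x+k-1)$. In 1997, Van Hamme \cite{Hamme} listed thirteen $p$-adic analogues of series of Ramanujan's type. Long \cite{Long} strengthened the entry (C.2) and found a partner for it: for primes $p>3$,
\begin{align}
\sum_{k=0}^{(p-1)/2}(4k+1)\frac{(\frac12)_k^4}{k!^4}&\equiv p\pmod{p^4},\label{long-a}\\
\sum_{k=0}^{(p-1)/2}(4k+1)\frac{(\frac12)_k^6}{k!^6}&\equiv p\sum_{k=0}^{(p-1)/2}\frac{(\frac12)_k^4}{k!^4}\pmod{p^4}.\label{long-b}
\end{align}
By Kilbourn's theorem \cite{Kilbourn}, the last sum is congruent modulo $p^3$ to the $p$-th coefficient of $\eta(2z)^4\eta(4z)^4$.

Let $(x;q)_k=\prod_{j=0}^{k-1}(1-xq^j)$, with several arguments denoting a product. Put $[n]=(1-q^n)/(1-q)$, and let $\Phi_n=\Phi_n(q)$ be the $n$-th cyclotomic polynomial. Two rational functions are congruent modulo $\Phi_n^k$ if their difference is $\Phi_n^kU/V$ for polynomials $U,V$ with $V$ prime to $\Phi_n$.

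Guo and Wang \cite{GW} found a $q$-analogue of \eqref{long-a}, and Guo and Schlosser \cite{GS} a partial one of \eqref{long-b}. Wei \cite{Wei} unified and completed these results, using the creative microscoping method of Guo and Zudilin \cite{GZ} and the Chinese remainder theorem. He proved that, for odd $n=2N+1$ and modulo $[n]\Phi_n^3$,
\begin{align}
&\sum_{k=0}^{N}[4k+1]\frac{(q;q^2)_k^4(b,c;q^2)_k}{(q^2;q^2)_k^4(q^3/b,q^3/c;q^2)_k}\Big(\frac{q^3}{bc}\Big)^k\notag\\
&\quad\equiv[n]q^{-N}\Big\{1+\frac{(n^2-1)(1-q^n)^2}{24}\Big\}
\sum_{k=0}^{N}\frac{(q;q^2)_k^3(q^3/bc;q^2)_k}{(q^2;q^2)_k^2(q^3/b,q^3/c;q^2)_k}q^{2k}.\label{wei}
\end{align}
Higher powers of $\Phi_n$ have since been reached for single sums (see, e.g., \cite{Wei2,KJ}), and there are results for double sums built from single ones (see, e.g., \cite{EB,Qi}). The natural multivariable form of a very-well-poised series is a series of Selberg type on the root system $C_r$. Selberg's integral has an analogue modulo $p$, due to Rim\'anyi and Varchenko \cite{RV}, but we know of no counterpart of \eqref{wei} for these series. We supply one in every rank.

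Fix $r\geq1$. Let $\Lambda_N$ be the set of integer vectors $\lambda$ with $N\geq\lambda_1\geq\dots\geq\lambda_r\geq0$, and put $|\lambda|=\sum\lambda_i$. For a base $Q$ and a parameter $t$, set
\[
\po{x}=\prod_{i=1}^r(xt^{1-i};Q)_{\lambda_i},
\]
again with several arguments denoting a product. Define
\begin{align*}
A_\lambda&=\frac{t^{2\sum(i-1)\lambda_i}}{\po{Qt^{r-1}}}\prod_{i<j}
\frac{1-t^{j-i}Q^{\lambda_i-\lambda_j}}{1-t^{j-i}}\,
\frac{(t^{j-i+1};Q)_{\lambda_i-\lambda_j}}{(Qt^{j-i-1};Q)_{\lambda_i-\lambda_j}},\\
C_\lambda(a)&=A_\lambda\po{at^{1-r}}\prod_{i\leq j}\frac{1-at^{2-i-j}Q^{\lambda_i+\lambda_j}}{1-at^{2-i-j}}
\prod_{i<j}\frac{(at^{3-i-j};Q)_{\lambda_i+\lambda_j}}{(aQt^{1-i-j};Q)_{\lambda_i+\lambda_j}}.
\end{align*}
The truncated very-well-poised series and its attendant product are
\begin{align*}
W_N(a;x_1,\dots,x_{2l+1})&=\sum_{\lambda\in\Lambda_N}C_\lambda(a)
\frac{\po{x_1,\dots,x_{2l+1}}}{\po{aQ/x_1,\dots,aQ/x_{2l+1}}}
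\Big(\frac{(aQ)^lt^{1-r}}{x_1\cdots x_{2l+1}}\Big)^{|\lambda|},\\
h(x)&=\prod_{i=1}^r(aQt^{1-i}/x;Q)_N.
\end{align*}

The $C_r$ Bailey transformation was conjectured by Warnaar \cite{Warnaar} and proved by Rains \cite{Rains} and by Coskun and Gustafson \cite{CG}; see also \cite{RW}. We take the elliptic nome to be zero and reverse four products in the prefactor. If $e_4=Q^{-N}$, $bcxe_1e_2e_3e_4t^{r-1}=a^3Q^2$ and $a'=a^2Q/bcx$, it then reads
\begin{align}
W_N(a;b,c,x,e_1,\dots,e_4)
&=\frac{h(1)h(e_1e_2)h(e_1e_3)h(e_2e_3)}{h(e_1)h(e_2)h(e_3)h(e_1e_2e_3)}\notag\\
&\quad\times W_N\Big(a';\frac{a'b}{a},\frac{a'c}{a},\frac{a'x}{a},e_1,\dots,e_4\Big).\label{bailey}
\end{align}
Let $x\to\infty$ with $xe_3$ fixed, and rename $e_4$ as $e_3$. This gives the $C_r$ Watson transformation: for $e_3=Q^{-N}$,
\begin{equation}\label{watson}
W_N(a;b,c,e_1,e_2,e_3)=\frac{h(1)h(e_1e_2)}{h(e_1)h(e_2)}
\sum_{\lambda\in\Lambda_N}\frac{A_\lambda\po{aQ/bc,e_1,e_2,e_3}\,Q^{|\lambda|}}{\po{aQ/b,aQ/c,e_1e_2e_3t^{r-1}/a}}.
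\end{equation}

From now on, $0<s<d$ are coprime integers, $N\geq1$, and
\begin{equation*}
n=dN+s,\qquad Q=q^d,\qquad a=q^st^{r-1}.
\end{equation*}
We abbreviate
\[
\Omega=\frac{h(1)h(q^{s-n})h(q^{2s+n})}{h(q^s)^3}
=\prod_{j=0}^{r-1}\frac{(q^{d+s}t^j,q^{d+n}t^j,q^{d-s-n}t^j;q^d)_N}{(q^dt^j;q^d)_N^3}.
\]

\begin{thm}\label{thm-a}
Let $t,b,c$ be indeterminates. Then, modulo $\Phi_n(q)^4$,
\begin{align}
&\sum_{\lambda\in\Lambda_N}C_\lambda(a)\frac{\po{q^s}^3\po{b,c}}{\po{Qt^{r-1}}^3\po{aQ/b,aQ/c}}
\Big(\frac{q^{2d-s}t^{r-1}}{bc}\Big)^{|\lambda|}\notag\\
&\qquad\equiv\Omega\sum_{\lambda\in\Lambda_N}A_\lambda\frac{\po{q^s}^3\po{aQ/bc}}{\po{q^{2s},aQ/b,aQ/c}}Q^{|\lambda|}.\label{main}
\end{align}
\end{thm}

\begin{thm}\label{thm-b}
Let $t=Q^\gamma$ for a positive integer $\gamma$, and put $m=(r-1)\gamma$. If $m<N$ and $2(N+m)<n$, then \eqref{main} holds modulo $\Phi_n(q)^{r+3}$.
\end{thm}

When $d\geq3$, the two inequalities hold for all large $n$.

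\begin{thm}\label{thm-c}
Let $d\geq3$, and let $t,b,c$ be indeterminates. Put $a'=q^{3s-d}$ and $x=a^2Q/a'bc$. Then, modulo $\Phi_n(q)^5$,
\[
W_N(a;b,c,x,q^s,q^s,q^s,q^s)\equiv\Omega'\,
W_N\Big(a';\frac{a'b}{a},\frac{a'c}{a},\frac{a'x}{a},q^s,q^s,q^s,q^s\Big),
\]
where
\[
\Omega'=\frac{h(1)h(q^{s-n})h(q^{2s+n})^4}{h(q^s)^4h(q^{2s+2n})h(q^{3s+n})}.
\]
\end{thm}

The factor $1-a'$ always cancels from the denominator of $C_\lambda(a')$, so $a'=1$ is permitted.

In rank one every term is regular at $\Phi_n$, and the sum vanishes modulo $\Phi_n$ because the terms $k$ and $N-k$ cancel. This argument fails in higher rank. For example, when $r=3$ and $N\geq3$, the term $\lambda=(N-1,N-1,0)$ on the left of \eqref{main} has a pole at $\Phi_n$. The new step is to prove that all such poles cancel.

The scope of these results is limited. They extend \eqref{wei} to root systems, but they do not settle any of the well-known open problems on supercongruences. We also obtain only powers of $\Phi_n$, and not the remaining factors of $[n]$ in \eqref{wei}.

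Section 2 lists special cases. Section 3 proves the cancellation of poles, and Section 4 deduces the three theorems.

\section{Concrete $q$-supercongruences from Theorems \ref{thm-a}--\ref{thm-c}}
The parameters $b,c$ may be specialized to monomials whenever $h(b)$ and $h(c)$, and in Theorem \ref{thm-c} also $h(x)$, remain prime to $\Phi_n$. Indeed, after multiplication by these products the difference of the two sides is a Laurent polynomial in $b,c$, and each of its coefficients is divisible by the modulus.

Take first $r=1$, $d=2$ and $s=1$. Reversing two products gives
\[
\Omega=[n]q^{-N}\frac{(q^{2-n},q^{2+n};q^2)_N}{(q^2;q^2)_N^2}
=[n]q^{-N}\prod_{k=1}^N\Big(1-\frac{q^{2k-n}(1-q^n)^2}{(1-q^{2k})^2}\Big).
\]
Since $\sum_{k=1}^Nq^{2k}/(1-q^{2k})^2\equiv-(n^2-1)/24\pmod{\Phi_n}$, Theorem \ref{thm-a} becomes \eqref{wei} modulo $\Phi_n^4$.

If $bc=aQ$, only $\lambda=0$ survives on the right of \eqref{main}. This yields an extension of \eqref{long-a} to all ranks.

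\begin{cor}\label{cor-a}
We have
\[
\sum_{\lambda\in\Lambda_N}C_\lambda(a)\frac{\po{q^s}^3}{\po{Qt^{r-1}}^3}\,q^{(d-2s)|\lambda|}\equiv\Omega
\]
modulo $\Phi_n^4$ if $t$ is an indeterminate, and modulo $\Phi_n^{r+3}$ under the hypotheses of Theorem \ref{thm-b}.
\end{cor}

The choice $b=c=q$ does the same for \eqref{long-b}.

\begin{cor}
Let $d=2$ and $s=1$, and let $t$ be an indeterminate. Then, modulo $\Phi_n^4$,
\[
\sum_{\lambda\in\Lambda_N}C_\lambda(qt^{r-1})\frac{\po{q}^5}{\po{q^2t^{r-1}}^5}(qt^{r-1})^{|\lambda|}
\equiv\Omega\sum_{\lambda\in\Lambda_N}A_\lambda\frac{\po{q}^3\po{qt^{r-1}}}{\po{q^2}\po{q^2t^{r-1}}^2}q^{2|\lambda|}.
\]
\end{cor}

Putting $bc=aQ$ in Theorem \ref{thm-c} gives another product formula. For $r=1$, $d=3$ and $s=1$, the sum is a $q$-analogue of the one in Van Hamme's (D.2), which was studied by Long and Ramakrishna \cite{LR}.

\begin{cor}
Let $d\geq3$, and let $t$ be an indeterminate. Then
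\[
\sum_{\lambda\in\Lambda_N}C_\lambda(a)\frac{\po{q^s}^4\po{q^{d-2s}t^{r-1}}}{\po{Qt^{r-1}}^4\po{q^{3s}}}Q^{|\lambda|}
\equiv\Omega'\pmod{\Phi_n^5}.
\]
\end{cor}

Now let $n=p$ be prime and put $\alpha=s/d$. With $t=Q^\gamma$ and $q\to1$, the summand in Corollary \ref{cor-a} tends to a rational function $\tau_\lambda(\gamma)$, and $\Omega$ tends to
\[
\omega(\gamma)=\prod_{j=0}^{r-1}\frac{(1+\alpha+j\gamma)_N(1+\frac pd+j\gamma)_N(1-\alpha-\frac pd+j\gamma)_N}{(1+j\gamma)_N^3}.
\]
For instance, if $r=2$ then
\begin{align*}
\tau_{(k,l)}(\gamma)&=\frac{(\alpha+\gamma+2k)(\alpha-\gamma+2l)(\alpha+k+l)(\gamma+k-l)}{(\alpha+\gamma)(\alpha-\gamma)\alpha\gamma}\\
&\quad\times\frac{(2\gamma)_{k-l}(\alpha+\gamma)_{k+l}}{(k-l)!\,(1+\alpha-\gamma)_{k+l}}
\Big(\frac{(\alpha)_k(\alpha-\gamma)_l}{(1+\gamma)_k\,l!}\Big)^4.
\end{align*}

\begin{cor}
Let $p=dN+s$ be prime.

{\rm(a)} If $p\geq r$ and $\gamma$ is an indeterminate, then, in the local ring $\mathbb{Z}[\gamma]_{(p)}$,
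\[
\sum_{\lambda\in\Lambda_N}\tau_\lambda(\gamma)\equiv\omega(\gamma)\pmod{p^4}.
\]

{\rm(b)} Suppose that $r\leq N$ and $2(N+r-1)<p$, and put $\beta=\alpha-r+1$. Then, modulo $p^{r+3}$,
\[
\sum_{N+r>k_1>\dots>k_r\geq0}\ \prod_{i<j}(k_i-k_j)^2(k_i+k_j+\beta)^2\prod_{i=1}^r(2k_i+\beta)\frac{(\beta)_{k_i}^4}{k_i!^4}
\equiv B\,\omega(1),
\]
where $B$ is the term with $k_i=r-i$.
\end{cor}

\begin{proof}
For (a), substitute $t=1+(Q-1)\gamma$. This does not affect divisibility by $\Phi_p$, because $Q-1$ is prime to $\Phi_p$. Let $\mathcal A=\mathbb{Z}[q,\gamma]_{(p,q-1)}$. The quotient $(1-t^jq^k)/(1-q)$ lies in $\mathcal A$ and takes the value $dj\gamma+k$ at $q=1$. For each denominator factor in Corollary \ref{cor-a} we have $|j|<r$, and this quotient is a unit or a unit times $\Phi_p$. The powers of $1-q$ cancel, so the difference of the two sides lies in $\mathcal A[1/\Phi_p]$. By unique factorization it lies in $\Phi_p^4\mathcal A$. Now put $q=1$.

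The same argument with $t=Q$ gives $\sum\tau_\lambda(1)\equiv\omega(1)\pmod{p^{r+3}}$. The summand in (b) is $B\tau_\lambda(1)$ with $k_i=\lambda_i+r-i$, and $B$ is $p$-integral.
\end{proof}

\section{A $q$-congruence with arbitrarily many parameters}
We handle two cases together.
\begin{itemize}
\item[(I)] $t$ is an indeterminate. We then put $m=0$ and $\rho=1$.
\item[(II)] $t=Q^\gamma$ and $m=(r-1)\gamma$ are as in Theorem \ref{thm-b}. We then put $\rho=r$.
\end{itemize}
In both cases $2(N+m)<n$. Modulo $\Phi_n$, the element $Q$ has order $n$ and $q^s\equiv Q^{-N}$. The factors of $h(q^{js})$ are therefore congruent to
\begin{equation}\label{factors}
1-t^iQ^{(j-1)N+k}\qquad(0\leq i<r,\ 1\leq k\leq N).
\end{equation}
Taking $j=0$, and using $m<N$, we see that $\Phi_n$ divides $h(1)$ exactly $\rho$ times.

Let $l\geq1$, and let $x_1,\dots,x_{2l+1}$ be indeterminates. Choose the primitive $n$-th root of unity $\zeta$ with $\zeta^d=e^{2\pi i/n}$. Let $K$ be an algebraically closed field containing $\mathbb{C}$ and all the indeterminates other than $q$. Put $\OO=K[[q-\zeta]]$ and fix $\sqrt a\in\OO$. In the proofs of this section, $\equiv$ means congruence modulo $q-\zeta$.

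Koornwinder's operator is
\[
D=\sum_{i=1}^r\Big(V_i(z)(T_i-1)+V_i(z^{-1})(T_i^{-1}-1)\Big),
\]
where $T_i$ replaces $z_i$ by $Qz_i$ and
\[
V_i(z)=\frac{\prod_{k=0}^3(1-t_kz_i)}{(1-z_i^2)(1-Qz_i^2)}\prod_{j\neq i}\frac{(1-tz_iz_j)(1-tz_i/z_j)}{(1-z_iz_j)(1-z_i/z_j)}.
\]
It acts on symmetric polynomials in the $z_i+z_i^{-1}$, and its matrix entries are polynomials in $t_0,\dots,t_3,t,Q^{\pm1}$. Its eigenfunctions are the Koornwinder polynomials $P_\mu$, where $P_0=1$, and the eigenvalues are
\[
E_\mu=\sum_{i=1}^r\Big(\kappa t^{1-i}(Q^{\mu_i}-1)+t^{i-1}(Q^{-\mu_i}-1)\Big),\qquad \kappa=\frac{t_0t_1t_2t_3t^{2r-2}}{Q};
\]
see \cite{Koornwinder}. We take
\[
(t_0,t_1,t_2,t_3)=\frac{(at^{1-r},x_1,x_2,Q^{-N})}{\sqrt a},\qquad
z_\lambda=\big(\sqrt a\,t^{1-i}Q^{\lambda_i}\big)_{i=1}^r.
\]
Let $w_\lambda$ be the summand of $W_N(a;x_1,x_2,Q^{-N})$, and define
\[
L(F)=\sum_{\lambda\in\Lambda_N}w_\lambda F(z_\lambda).
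\]
If $\lambda^+\in\Lambda_N$ is obtained by raising $\lambda_i$ by one, then $w_{\lambda^+}V_i(z_{\lambda^+}^{-1})=w_\lambda V_i(z_\lambda)$. Thus $w_\lambda$ is the multivariable $q$-Racah weight of van Diejen and Stokman \cite{vDS}. They proved the following for generic $a,Q,t,x_1,x_2$: the operator $D$ restricts to functions on the grid $\{z_\lambda:\lambda\in\Lambda_N\}$, and the $P_\mu$ with $\mu\in\Lambda_N$ form a basis of these functions which is orthogonal with respect to $w_\lambda$.

\begin{lem}\label{lem-a}
If $F$ is a symmetric polynomial in the $z_i+z_i^{-1}$ with coefficients in $\OO$, then $L(F)\in h(1)\OO$.
\end{lem}

\begin{proof}
Put $\chi(X)=\prod(X-E_\mu)$, the product being over the nonzero $\mu\in\Lambda_N$. For generic parameters, write $F=\sum F_\mu P_\mu$ on the grid. Then $L(F)=F_0L(1)$, and $\chi(D)F$ has the constant value $\chi(0)F_0$ on the grid. Hence
\begin{equation}\label{project}
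\chi(0)L(F)=\big(\chi(D)F\big)(z_0)\,L(1),
\end{equation}
where $z_0$ is the point with $\lambda=0$. This is an identity of rational functions of the parameters. It remains valid in cases (I) and (II), because $d\nmid s$ and so no denominator of $w_\lambda$ becomes identically zero.

The first factor on the right of \eqref{project} lies in $\OO$. By \eqref{watson} with $bc=aQ$,
\[
L(1)=\frac{h(1)h(x_1x_2)}{h(x_1)h(x_2)}\in h(1)\OO.
\]
It remains to show that $E_\mu$ is a unit for each nonzero $\mu\in\Lambda_N$. Since $\kappa$ contains the indeterminate factor $x_1x_2$, it suffices to show that
\[
\sum_{i=1}^rt^{r-i}(Q^{\mu_i}-1)\not\equiv0.
\]
In case (I) this is clear, as $0<\mu_1<n$. In case (II) the sum equals
\[
(Q-1)\sum_{i=1}^r\sum_{0\leq k<\mu_i}Q^{(r-i)\gamma+k}.
\]
At $q=\zeta$, the double sum is a nonempty sum of complex numbers with arguments in $[0,\pi)$, because $N+m<n/2$. It is therefore nonzero.
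\end{proof}

The next lemma absorbs the remaining parameters into a test function.

\begin{lem}\label{lem-b}
There is a symmetric polynomial $F$ in the $z_i+z_i^{-1}$, with coefficients in $\OO$, such that $w_\lambda F(z_\lambda)$ is the summand of $W_N(a;x_1,\dots,x_{2l+1})$ for every $\lambda\in\Lambda_N$.
\end{lem}

\begin{proof}
Consider the set of nodes
\[
Z=\{\sqrt a\,t^{1-i}Q^k:1\leq i\leq r,\ 0\leq k\leq N\}.
\]
In case (I) it consists of $r$ disjoint geometric progressions with ratio $Q$, which we call strings. In case (II) these merge into the single string $\{\sqrt a\,t^{1-r}Q^k:0\leq k\leq N+m\}$. Since $at^{1-r}Q^N=q^n$, the map $z\mapsto z^*=q^n/z$ is an involution of $Z$.

As $N+m<n$, distinct nodes are incongruent, and $zz'\equiv1$ only when $z'=z^*$. Put $u(z)=z+z^{-1}$, so that
\[
u(z)-u(z')=(z-z')\big(1-1/(zz')\big).
\]
For distinct nodes this is a unit, unless $z'=z^*$, in which case it has valuation exactly one.

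Let $Y$ consist of the $2l$ elements $x_3/\sqrt a,\dots,x_{2l+1}/\sqrt a$ and $\sqrt a\,Q^{N+1}$, and set
\[
\psi(z)=Q^l\prod_{y\in Y}\frac{1-yz}{y-Qz}.
\]
Direct substitution shows that
\begin{equation}\label{psi}
\psi(z)\,\psi\big(1/(Qz)\big)=1,\qquad\text{and}\qquad\psi(z)=1\ \text{ if }Qz^2=1.
\end{equation}
Suppose that $z$ and $Qz$ both lie in $Z$, so that $z=\sqrt a\,t^{1-i}Q^k$ for some $i$ and some $0\leq k<N$. Then every factor of $\psi(z)$ is a unit. This is clear for the indeterminates. For $y=\sqrt a\,Q^{N+1}$ the two factors are, up to units, $1-q^nt^{r-i}Q^{k+1}$ and $1-t^{1-i}Q^{k-N}$, and we use $N+m<n$ again.

We may therefore choose $\varphi:Z\to\OO^\times$ with $\varphi(Qz)=\psi(z)\varphi(z)$ along each string. By the definition of $W_N$, the summand of $W_N(a;x_1,\dots,x_{2l+1})$ is
\begin{equation}\label{onebody}
w_\lambda\prod_{i=1}^r\frac{\varphi(\sqrt a\,t^{1-i}Q^{\lambda_i})}{\varphi(\sqrt a\,t^{1-i})}.
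\end{equation}

We have $(Qz)^*=z^*/Q\equiv1/(Qz)$. The first part of \eqref{psi} thus shows that the residue of $\varphi(z^*)/\varphi(z)$ is constant along each string. If the involution exchanges two strings, we rescale $\varphi$ on one of them to make this constant $1$. If it preserves a string, that string contains a node with $z^*=z$ or with $z^*=Qz$. The constant is then automatically $1$, in the latter case by the second part of \eqref{psi}. So we may assume that $\varphi(z^*)\equiv\varphi(z)$ throughout $Z$.

It follows that $(\varphi(z)-\varphi(z^*))/(u(z)-u(z^*))\in\OO$ whenever $z\neq z^*$. Hence $\varphi$ agrees on each orbit $\{z,z^*\}$ with a polynomial in $u$ over $\OO$. Different orbits have incongruent values of $u$, so the Chinese remainder theorem gives $f\in\OO[u]$ with $f(u(z))=\varphi(z)$ on all of $Z$. By \eqref{onebody}, a unit multiple of $\prod_if(u(z_i))$ has the required property.
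\end{proof}

Lemmas \ref{lem-a} and \ref{lem-b} show that $W_N(a;x_1,\dots,x_{2l+1})$ vanishes to order at least $\rho$ at $q=\zeta$. Since it is a rational function over $\mathbb{Q}$, we have proved the main result of this section.

\begin{thm}\label{thm-d}
In cases {\rm(I)} and {\rm(II)}, for every $l\geq1$,
\[
W_N(a;x_1,\dots,x_{2l+1})\equiv0\pmod{\Phi_n^\rho}.
\]
\end{thm}

As in Section 2, this persists under monomial substitutions for the $x_i$ that leave every $h(x_i)$ prime to $\Phi_n$.

\section{Proof of Theorems \ref{thm-a}--\ref{thm-c}}
Let $\mathbf{k}=\mathbb{Q}(t,b,c)$ in case (I), and $\mathbf{k}=\mathbb{Q}(b,c)$ in case (II). For $\ell=3$ or $4$, let $R$ be the localization of $\mathbf{k}[q,e_1,\dots,e_\ell]$ at the maximal ideal $(\Phi_n,e_1-q^s,\dots,e_\ell-q^s)$. Put $\varepsilon=Q^{-N}=q^{s-n}$. The ring $R$ has unique factorization, and $\Phi_n,e_1-\varepsilon,\dots,e_\ell-\varepsilon$ are pairwise non-associate primes in it.

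The following lemma is a multiplicative version of the Chinese remainder step in \cite{Guo,Wei}.

\begin{lem}\label{lem-c}
Let $S\in\Phi_n^\rho R$ and $T\in R$ be symmetric in $e_1,\dots,e_\ell$. Let $\pi(e_1,\dots,e_{\ell-1})\in h(1)R^\times$ be symmetric, and suppose that $S=\pi T$ when $e_\ell=\varepsilon$. Denote by $\pi_j$ the value of $\pi$ with $j$ arguments equal to $\varepsilon$ and the others equal to $q^s$. Then, at $e_1=\dots=e_\ell=q^s$,
\[
S\equiv T\prod_{j=0}^{\ell-1}\pi_j^{(-1)^j\binom{\ell}{j+1}}\pmod{\Phi_n^{\rho+\ell}}.
\]
\end{lem}

\begin{proof}
For a nonempty set $I\subseteq\{1,\dots,\ell\}$, replace $e_i$ by $\varepsilon$ for $i\in I$, delete one $\varepsilon$, and apply $\pi$. Call the result $\pi_I$. Put
\[
G=\prod_{I\neq\emptyset}\pi_I^{(-1)^{|I|+1}}.
\]
The exponents sum to $1$, so $G\in h(1)R^\times$. When $e_\ell=\varepsilon$, the factors indexed by $I$ and $I\cup\{\ell\}$ cancel for each nonempty $I$ with $\ell\notin I$, leaving $G=\pi$. By symmetry, $S-GT$ is divisible by every $e_i-\varepsilon$. It is also divisible by $\Phi_n^\rho$, and hence by $\Phi_n^\rho\prod_i(e_i-\varepsilon)$. Finally put $e_i=q^s$, and note that $\Phi_n$ divides $q^s-\varepsilon$.
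\end{proof}

To simplify the product, write $H_j(v)=h(q^{js-nv})$ for $v\in\mathbb{Z}$. By \eqref{factors}, $H_j(v)$ is prime to $\Phi_n$ if $j\geq1$ and $jN+m<n$.

\begin{lem}\label{lem-d}
For such $j$ and every integer $v$,
\[
\prod_{i=0}^{\ell}H_j(v+i)^{(-1)^i\binom{\ell}{i}}\equiv1\pmod{\Phi_n^\ell}.
\]
\end{lem}

\begin{proof}
In $\OO$, write $q^n=e^\delta$, where $\delta$ has valuation one. Then $\log(H_j(v)/H_j(0))$ is a power series in $\delta v$ with coefficients in $\OO$. Modulo $\delta^\ell$ it is a polynomial in $v$ of degree less than $\ell$, so its $\ell$-th difference vanishes.
\end{proof}

We note two further facts. The denominator factors of $A_\lambda$ have the form $1-t^iQ^k$, where $0\leq i<r$, $0\leq k\leq N$ and $(i,k)\neq(0,0)$. The factors of $\po{q^{2s}}$ are congruent to $1-t^{-i}Q^{k-2N}$, where $0\leq i<r$ and $0\leq k<N$. All of these are prime to $\Phi_n$, because $2N+m<n$.

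\begin{proof}[Proof of Theorems \ref{thm-a} and \ref{thm-b}]
Take $\ell=3$ and $S=W_N(a;b,c,e_1,e_2,e_3)$, and let $T$ be the sum on the right of \eqref{watson}, now with $e_3$ free. Both are symmetric in the $e_i$.

The products $\po{aQ/b,aQ/c}$ and $\po{aQ/e_i}$ are units of $R$, and $C_\lambda(a)\in\mathbf{k}(q)$. Thus $S\in R[1/\Phi_n]$, and Theorem \ref{thm-d} gives $S\in\Phi_n^\rho R$. Since $e_1e_2e_3t^{r-1}/a$ reduces to $q^{2s}$ at $e_i=q^s$, we have $T\in R$.

By \eqref{watson}, Lemma \ref{lem-c} applies with $\pi=h(1)h(e_1e_2)/(h(e_1)h(e_2))$. The resulting factor is
\[
\frac{\pi_0^3\pi_2}{\pi_1^3}=h(1)\,\frac{H_1(1)}{H_1(0)^3}\cdot\frac{H_2(0)^3H_2(2)}{H_2(1)^3}.
\]
By Lemma \ref{lem-d}, the last fraction is congruent to $H_2(-1)$ modulo $\Phi_n^3$. The whole factor is therefore congruent to $\Omega$ modulo $\Phi_n^{\rho+3}$. This proves \eqref{main} modulo $\Phi_n^{\rho+3}$ in both cases.
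\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-c}]
We are in case (I), and $3N<n$. Take $\ell=4$, $a'=e_1e_2e_3e_4/q^{s+d}$ and $x=a^2Q/a'bc$. The balancing condition in \eqref{bailey} then holds identically. Let $S$ and $T$ be the series $W_N$ on the left and on the right of \eqref{bailey}, with $e_4$ free. As before, Theorem \ref{thm-d} gives $S\in\Phi_nR$.

We check that $T\in R$. The products $\po{aQ/b,aQ/c,aQ/x}$ are units. So is each $\po{a'Q/e_i}$, since it reduces to $\po{q^{2s}}$. In $C_\lambda(a')$, every denominator factor involving $a'$, other than $1-a'$, contains a nonzero power of $t$ and is a unit. For $\lambda\neq0$, the factor $1-a'$ cancels against $(a';Q)_{\lambda_1}$ if $r=1$, and against $(a';Q)_{\lambda_1+\lambda_2}$ if $r\geq2$. Also $C_0(a')=1$. Hence $T\in R$.

Apply Lemma \ref{lem-c}, with $\pi$ the prefactor in \eqref{bailey}. The resulting factor is
\[
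\frac{\pi_0^4\pi_2^4}{\pi_1^6\pi_3}
=h(1)\,\frac{H_1(1)}{H_1(0)^4}\cdot\frac{H_2(0)^6H_2(2)}{H_2(1)^4}\cdot\frac{H_3(1)^6H_3(3)}{H_3(0)^4H_3(2)^4}.
\]
By Lemma \ref{lem-d}, the last two fractions are congruent modulo $\Phi_n^4$ to $H_2(-1)^4/H_2(-2)$ and $1/H_3(-1)$, respectively. The whole factor is thus congruent to $\Omega'$ modulo $\Phi_n^5$, as required.
\end{proof}

At a root of unity whose order is a proper divisor of $n$, some of the eigenvalues $E_\mu$ in Lemma \ref{lem-a} can vanish. Our method therefore leaves the following question open.

\begin{prob}
Let $d=2$ and $r\geq2$. Does \eqref{main} hold modulo $[n]\Phi_n(q)^3$, as it does for $r=1$?
\end{prob}

\end{document}
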